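\documentclass[12pt, a4paper]{amsproc}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Prolongation structures of arbitrary order]
{Prolongation structures of arbitrary order for the Krichever-Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to local gauge equivalence, the coverings of all jet orders for the Krichever-Novikov equation $u_t=u_{xxx}-3u_{xx}^2/(2u_x)+p(u)/u_x$, where $p$ is any polynomial of degree at most $4$. The Wahlquist-Estabrook algebra of order $n\ge3$ is the direct sum of the orthogonal Lie algebra of a pencil of quadratic forms, the $5$-dimensional Heisenberg algebra, and a commutative algebra of dimension $n-3$. If explicit dependence on $x,\,t$ is allowed, the last two summands are replaced by a commutative algebra of dimension $n$. Even for $p$ with distinct roots, these algebras were previously known only up to iterated central extensions. The main step is to prove that exterior products of conservation laws are independent in horizontal cohomology. As an application, we determine which coverings of the equation are themselves scalar evolution equations.
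\end{abstract}

\maketitle

\section{Introduction}

The Krichever-Novikov (KN) equation
\begin{equation}
\label{kn}
u_t=F=u_3-\frac32\frac{u_2^2}{u_1}+\frac{p(u)}{u_1},\qquad
u_k=\frac{\pd^ku}{\pd x^k},\quad p\in\C[u],\quad \deg p\le4,
\end{equation}
arose in \cite{krich} from rank two solutions of the KP equation. It is called \emph{nonsingular} if $p$, regarded as a binary quartic, has four distinct roots. The opposite extreme $p=0$ is the Schwarzian KdV equation. A term $au_1$ is often added to $F$; we omit it, since a Galilean change of $x$ removes it.

Igonin and Martini \cite{im} found the Wahlquist-Estabrook prolongation structures of \eqref{kn} that depend only on $u,\,u_1,\,u_2,\,u_3$. In the nonsingular case they are governed by the algebra $R\oplus\C^2$, where $R$ is the elliptic Lie algebra obtained in \cite{ll} for the Landau-Lifshitz equation.

Igonin \cite{cfa} removed the bound on the jet order, and Igonin and Manno \cite{im19,im18,im20} allowed explicit dependence on $x,\,t$ as well. They attach to the equation a sequence of Lie algebras $\mathbb{F}^n$ responsible for the structures whose $x$-part has order at most $n$. To our knowledge, the strongest result on these algebras for \eqref{kn} is the one proved in \cite{im18} and stated in \cite[Proposition~2]{im20}: for cubic $p$ each $\mathbb{F}^n$, $n\ge2$, is a central extension of $\mathbb{F}^{n-1}$, and $\mathbb{F}^1\cong R$ if the roots are distinct. The extensions themselves are not determined there, so these results do not provide a list of the coverings.

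In this paper we obtain the list, for all orders and all $p$. Let $\mathbb{W}^n$ be the analog of $\mathbb{F}^n$ for structures independent of $x,\,t$, and let $\mathfrak{h}_5$ be the $5$-dimensional Heisenberg algebra. In Section \ref{pa} we prove that
\begin{equation}
\label{answer}
\begin{array}{lll}
\mathbb{F}^1\cong R_p,\quad & \mathbb{F}^2\cong R_p\oplus\C,\quad & \mathbb{F}^n\cong R_p\oplus\C^n,\\[3pt]
\mathbb{W}^1\cong R_p\oplus\C^2,\quad & \mathbb{W}^2\cong R_p\oplus\C^3,\quad & \mathbb{W}^n\cong R_p\oplus\mathfrak{h}_5\oplus\C^{n-3},
\end{array}
\end{equation}
where $n\ge3$, and we give a unique standard form for each covering. The theorem of \cite{im} is the statement on $\mathbb{W}^1$ in the nonsingular case, when $R_p\cong R$. Section \ref{one} describes $R_p$ for all $p$ at once, as the orthogonal Lie algebra of a pencil of quadratic forms.

The normal form and the centrality argument recalled in Section \ref{cov} are due to \cite{cfa,im19,im18}. The difficulty lies in what they leave open. A further central extension would appear if some combination of exterior products of conservation laws were exact, and such a combination may involve laws of arbitrarily high order. We construct the conservation laws in Section \ref{cl} and exclude these relations in Section \ref{prod}. The coefficients of a relation must form a skew-symmetric matrix, whereas the linearized equation forces two opposite entries to have a positive ratio.

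Finally, in Section \ref{miura} we consider differential substitutions into \eqref{kn} that may change the variable $x$. Examples were constructed by Babela and Odesskii \cite{bo}. We show that every noninvertible substitution of this kind from a scalar evolution equation comes from Adler's B\"acklund transformation \cite{adler}.

\section{Coverings and their normal form}
\label{cov}

Let $\E$ be the manifold with coordinates $x,\,t,\,u_k$, where $u_0=u$ and $u_1\neq0$. Put $\pd_k=\pd/\pd u_k$ and
$$
D_x=\pd_x+\sum_{k\ge0}u_{k+1}\pd_k,\qquad D_t=\pd_t+\sum_{k\ge0}D_x^k(F)\pd_k.
$$
A function has \emph{order} $\le n$ if it does not depend on $u_k$, $k>n$. A \emph{covering} of rank $m$ \cite{nonl,prol} is given by vector fields $A,\,B$ on an $m$-dimensional manifold $W$, depending on a point of $\E$, such that $D_x+A$ and $D_t+B$ commute. All objects are complex-analytic, and all considerations are local.

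We shall also need a formal version of this notion. Fix a point $o\in\E$; we may assume that its coordinates are $x=t=0$, $u_k=a_k$. For a vector space $U$ let $\cO_U$ be the space of formal power series with coefficients in $U$, each in finitely many of the variables $x,\,t,\,u_k-a_k$. The kernel of $D_x$ in $\cO_U$ is $U[[t]]$.

Let $\fl$ be any Lie algebra and $A,\,B\in\cO_\fl$. The \emph{curvature} of the form $\alpha=A\,dx+B\,dt$ is
$$
K(\alpha)=D_xB-D_tA+[A,B].
$$
If it vanishes, $\alpha$ is a \emph{zero-curvature representation} (ZCR). The order of $\alpha$ is the order of $A$. We write $\nabla_x=D_x+\ad A$ and $\nabla_t=D_t+\ad B$. Taylor expansion at $o$ turns a covering into a ZCR with values in the algebra of germs of vector fields on $W$.

A \emph{gauge transformation} is an element $g=\exp\Gamma$, where $\Gamma\in\cO_\fl$ vanishes at $o$. It acts by conjugation on $D_x+A$ and $D_t+B$, so that $A\mapsto gAg^{-1}-(D_xg)g^{-1}$. For coverings, $g$ is a change of the coordinates on $W$ that depends on a point of $\E$ and is the identity at $o$. The transformation formula shows that
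\begin{equation}
\label{obs}
\parbox{0.85\textwidth}{if $g$ connects two forms of order $\le n$, where $n\ge1$, then $g$ has order $<n$ and acts on $\pd_n^2A$ by conjugation.}
\end{equation}

Call a ZCR \emph{normal} if
\begin{equation}
\label{normal}
\pd_sA\big|_{u_k=a_k,\ k\ge s}=0\ \ (s\ge1),\qquad
A\big|_{u_k=a_k}=0,\qquad B\big|_{x=0,\ u_k=a_k}=0.
\end{equation}

\begin{lemma}[\cite{cfa,im19}]
\label{nf}
For every ZCR there is a unique gauge transformation that makes it normal. It does not raise the order, and for a covering it is analytic.
\end{lemma}
\begin{proof}
Let $n$ be the order. For $s=n,\dots,1$ in turn, apply the transformation $g(x,t,u_0,\dots,u_{s-1})$ defined by
$$
\pd_{s-1}g=g\cdot\pd_sA\big|_{u_k=a_k,\ k\ge s},\qquad g\big|_{u_{s-1}=a_{s-1}}=1.
$$
It achieves the $s$-th condition and preserves those with larger $s$. The last two conditions are achieved in the same way by ordinary differential equations in $x$ and in $t$. If $g$ connects two normal ZCRs, then \eqref{normal} shows successively that $g$ is independent of $u_k$ (from the highest $k$ down), of $x$, and of $t$. Hence $g=1$.
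\end{proof}

The \emph{prolongation algebra} $\mathbb{F}^n$ is the Lie algebra whose homomorphisms to $\fl$ correspond, bijectively and naturally in $\fl$, to the gauge equivalence classes of $\fl$-valued ZCRs of order $\le n$. By Lemma \ref{nf}, it is generated by the Taylor coefficients of a normal ZCR subject to $K(\alpha)=0$, which is the definition in \cite{im19}. The algebra $\mathbb{W}^n$ is defined by the same property for \emph{autonomous} ZCRs and gauge transformations, i.e., those independent of $x,\,t$. The structures considered in \cite{im} are, up to equivalence, the autonomous ones of order $\le1$.

The next lemma is proved in \cite{im18} for cubic $p$. We include a proof valid for all $p$.

\begin{lemma}
\label{center}
Let $\alpha$ be a normal ZCR of order $\le n$, where $n\ge2$, and let $\fl$ be generated by its coefficients. Then $\alpha$ has order $\le n-1$ modulo the center of $\fl$.
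\end{lemma}
\begin{proof}
Put $T=D_tA$ and $f=\pd_2F=-3u_2/u_1$, and note that $[\pd_k,\nabla_x]=\pd_{k-1}+\ad(\pd_kA)$. The equation $\nabla_xB=T$ shows that $B$ has order $\le n+2$. Differentiating it in $u_{n+3},\,u_{n+2},\,u_{n+1}$, we get
\begin{gather*}
\pd_{n+2}B=\pd_nA,\qquad
\pd_{n+1}B=f\pd_nA+\pd_{n-1}A-\nabla_x\pd_nA,\\
\pd_nB=\pd_{n+1}T-\nabla_x\pd_{n+1}B.
\end{gather*}
The second formula gives
$$
\pd_{n+1}^2B=-\pd_n^2A,\qquad
\pd_n\pd_{n+1}B=f\pd_n^2A+(\pd_nf)\pd_nA-\nabla_x\pd_n^2A.
$$
The third gives $2\pd_n\pd_{n+1}B=\pd_{n+1}^2T-\nabla_x\pd_{n+1}^2B$, and $\pd_{n+1}^2T=2(\pd_nf)\pd_nA$. Therefore $3\nabla_x\pd_n^2A=2f\pd_n^2A$, that is, $\nabla_x(u_1^2\pd_n^2A)=0$.

Now let $X$ be any solution of $\nabla_xX=0$. If $X$ has order $<s$, then $\pd_{s-1}X+[\pd_sA,X]=0$, and \eqref{normal} yields $\pd_{s-1}X=0$. In the same way $\pd_xX=0$. So $X=X(t)$ and $[A,X]=0$. The series $\nabla_tX$ is another solution, so it also depends on $t$ only. By \eqref{normal} it equals $\dot X$, whence $[B,X]=0$. Thus all $t$-derivatives of $X$ commute with $A$ and $B$. Differentiating these relations in $t$, we see that the coefficients of $X$ are central.

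Hence $A$ is linear in $u_n$ modulo the center, and \eqref{normal} with $s=n$ removes the linear term.
\end{proof}

\section{Coverings of order one}
\label{one}

Below a prime denotes $\pd/\pd u$. With a polynomial $P=P_0+uP_1+u^2P_2$, $P_j\in\fl$, we associate the form found in \cite{im}:
\begin{equation}
\label{alphaP}
\alpha_P=\frac{P}{u_1}\,dx+\Bigl(\Bigl(\frac{u_2^2}{2u_1^3}-\frac{u_3}{u_1^2}-\frac{p}{3u_1^3}\Bigr)P+\frac{2u_2}{u_1}P'-2u_1P''+\frac{2}{u_1}[P,P']\Bigr)dt.
\end{equation}
The computation in the next proof shows that
\begin{equation}
\label{KP}
K(\alpha_P)=\frac{2}{3u_1^2}\bigl(3[P,[P,P']]-2pP'+p'P\bigr).
\end{equation}
So $\alpha_P$ is a ZCR if and only if
\begin{equation}
\label{rel}
3[P,[P,P']]=2pP'-p'P.
\end{equation}
We need to extend this computation of \cite{im} to nonautonomous forms with a curvature term.

\begin{lemma}
\label{ord1}
Let $\alpha$ have order $\le1$, and suppose that $K(\alpha)-Z(t)u_2^2/(2u_1^2)$ has order $\le1$, where the coefficients of $Z$ are central. Then $Z=0$. If $K(\alpha)=0$, then $\alpha$ is equivalent to $\alpha_P$ for some $P$ satisfying \eqref{rel}.
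\end{lemma}
\begin{proof}
Write $A'-\nabla_x\pd_1A=b-u_2\pd_1^2A$, where $b$ has order $\le1$, and put $\hat B=B-F\pd_1A$. Then
$$
K(\alpha)=\nabla_x\hat B-\pd_tA-F\,(b-u_2\pd_1^2A).
$$
As $K(\alpha)$ has order $\le2$, we obtain $\hat B=-\frac12u_2^2\pd_1^2A+u_2b+C$ with $C$ of order $\le1$. Now $K(\alpha)$ is a cubic polynomial in $u_2$.

The coefficient of $u_2^3$ gives $u_1\pd_1^3A+3\pd_1^2A=0$. Hence $A=P/u_1+G+u_1\tilde G$, where $P,\,G,\,\tilde G$ depend on $x,\,t,\,u$. We remove $\tilde G$ by a gauge transformation depending on $x,\,t,\,u$. Then
$$
b=\frac{2P'}{u_1}+G'+\frac{N}{u_1^2},\qquad N=\pd_xP+[G,P],
$$
and the coefficient of $u_2^2$ gives $3G'/u_1-3N/u_1^3=Z/u_1^2$. Thus $Z=G'=N=0$.

Let $K(\alpha)=0$. After removing $G(x,t)$ by a gauge transformation we have $\pd_xP=0$. The coefficient of $u_2$ gives
$$
C=-2u_1P''+\frac2{u_1}[P,P']+\frac{2pP}{3u_1^3}+\tilde C(x,t,u).
$$
What remains of $K(\alpha)$ is the right-hand side of \eqref{KP} plus
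$$
-2u_1^2P'''+u_1\tilde C'+\pd_x\tilde C+\bigl([P,\tilde C]-\pd_tP\bigr)/u_1.
$$
The coefficients of the powers of $u_1$ vanish separately. In particular $\tilde C=\tilde C(t)$, and we remove it by a gauge transformation. Then $\pd_tP=P'''=0$, relation \eqref{rel} holds, and $\alpha=\alpha_P$.
\end{proof}

Let $R_p$ be the Lie algebra with generators $P_0,\,P_1,\,P_2$ and the five relations contained in \eqref{rel}. For nonsingular $p$ it was identified with $R$ in \cite{im}. To describe it in general, we use orthogonal algebras of pencils of quadratic forms, which are familiar from the theory of the Landau-Lifshitz equation \cite{gs,skr}.

Let $e_0,\,e_1,\,e_2,\,e$ be a basis of $\C^4$ and $\nu(u)=e_0+ue_1+u^2e_2$. Choose a symmetric polynomial $h(u,\tilde u)$ of degree $\le2$ in each variable with $h(u,u)=\frac23p(u)$. Define a symmetric $\C[\lambda]$-bilinear form $Q$ on $\C[\lambda]^4$ by
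$$
Q(\nu(u),\nu(\tilde u))=h(u,\tilde u)+\lambda(u-\tilde u)^2,\qquad Q(\nu(u),e)=0,\qquad Q(e,e)=-1.
$$
Since $\det Q\ne0$, the formula $(a\wedge b)c=Q(b,c)a-Q(a,c)b$ identifies $\bigwedge^2\C[\lambda]^4$ with a Lie algebra of $4\times4$ matrices. We denote it by $\mathfrak{so}(Q)$.

\begin{theorem}
\label{Rp}
For every $p$ the mapping $P(u)\mapsto\nu(u)\wedge e$ is an isomorphism of $R_p$ onto $\mathfrak{so}(Q)$.
\end{theorem}
\begin{proof}
For $P=\nu\wedge e$ we have $Pe=-\nu$, $P\nu=-\frac23pe$, $P\nu'=-\frac13p'e$. Hence $[P,P']=\nu\wedge\nu'$, and \eqref{rel} follows.

Let $S=\langle e_0,e_1,e_2\rangle$. Give degree $2j+1$ to $\lambda^jS\wedge e$ and degree $2j+2$ to $\lambda^j\bigwedge^2S$. The coefficient of $\lambda$ in $Q$ is nondegenerate on $S$. Therefore the commutators of length $\le r$ in elements of $S\wedge e$ span exactly the part of degree $\le r$, which has dimension $3r$. It remains to show that the commutators of length $\le r$ in $R_p$ span at most $3r$ dimensions.

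The graded algebra associated with this filtration of $R_p$ is a quotient of $R_0$. The algebra $z\,\mathfrak{sl}_2[z]$ is generated by its component of degree $1$. By \cite{gl}, its second homology is $5$-dimensional and lies in degree $3$, so it is defined by five cubic relations. The five coefficients of $[P,[P,P']]$ are independent in the free Lie algebra. They vanish for $P=z\left(\begin{smallmatrix}u&-u^2\\1&-u\end{smallmatrix}\right)$, so they are these relations. Thus $R_0\cong z\,\mathfrak{sl}_2[z]$, and the bound follows.
\end{proof}

\begin{remark}
Substituting $P=\nu\wedge e$ in \eqref{alphaP}, we get for each $p$ a $4\times4$ ZCR that is linear in $\lambda$. A polynomial ZCR of this size was derived in \cite{im} for $p=bu^4-cu^2+b$, and hence for all nonsingular equations.
\end{remark}

\section{Conservation laws}
\label{cl}

Let $d$ be the horizontal differential: $df=D_xf\,dx+D_tf\,dt$ and $d(\rho\,dx+\sigma\,dt)=(D_x\sigma-D_t\rho)\,dx\wedge dt$. Conservation laws are closed $1$-forms. We write $f\equiv g$ if $f-g$ lies in the image of $D_x$, and we put
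$$
\cP=\C[u,u_1^{\pm1},u_2,u_3,\dots],\qquad v=\frac{u_2}{u_1},\qquad s=D_xv-\frac{v^2}2.
$$
For a function $f$ let $f_*=\sum_j(\pd_jf)D_x^j$ and $\ell_f=f_*\circ u_1$. Let $\gamma(f)=\ell_f^*(1)$, where the upper asterisk denotes the formal adjoint. Thus $\gamma(f)$ is $u_1$ times the variational derivative of $f$, and it vanishes if $f\equiv0$. Direct differentiation gives $u_1^{-1}(D_t-F_*)u_1=D_t-L$, where
$$
L=D_x^3+VD_x,\qquad V=3s-p/u_1^2.
$$
Consequently
\begin{equation}
\label{lin}
\ell_{D_xf}=D_x\circ\ell_f,\qquad \ell_{D_tf}=D_t(\ell_f)+\ell_f\circ L.
\end{equation}

We use the following result of Sokolov \cite{sok}; see \cite[Section~1]{ds} for the formulas. For every $p$ of degree $\le4$ there is a pseudodifferential series $\mathcal{R}=D_x^4-4vD_x^3+\cdots$ with coefficients in $\cP$ such that $[D_t-F_*,\mathcal{R}]=0$.

From it one obtains conservation laws in the standard way \cite{ms}. The operator $\tilde{\mathcal{R}}=u_1^{-1}\mathcal{R}u_1=D_x^4+O(D_x^2)$ commutes with $D_t-L$. The equation $\tilde{\mathcal{R}}\psi=k^4\psi$ determines recursively the series
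$$
\eta=D_x\psi/\psi=k+\sum_{m\ge1}\eta_mk^{-m},\qquad \eta_m\in\cP.
$$
Since $D_t\psi-L\psi$ satisfies the same equation, it is an $x$-independent multiple of $\psi$. Hence
\begin{equation}
\label{zeta}
D_t\eta=D_x\zeta,\qquad \zeta=D_x^2\eta+3\eta D_x\eta+\eta^3+V\eta.
\end{equation}
Let $\zeta_m$ be the coefficient of $k^{-m}$ in $\zeta$. By \eqref{zeta}, $\zeta_{-1}=3\eta_1+V$ is constant. Replacing $k$ by $k+\mathrm{const}/k$, we assume that $\eta_1=-V/3$.

\begin{lemma}
\label{dens}
For each $j\ge2$ there is a closed form $\omega_j=\rho_jdx+\sigma_jdt$ with coefficients in $\cP$ such that
\begin{equation}
\label{rho}
\rho_j\equiv\eta_{2j-3},\qquad \rho_j=(-1)^j\frac{u_j^2}{2u_1^2}+(\text{terms of order}<j).
\end{equation}
For $1\le m<2j-3$ the density $\eta_m$ is equivalent to one of order $<j$. Moreover, $V\equiv-3\rho_2$ and $\sigma_2=3\rho_3+D_x\kappa$ for some $\kappa\in\cP$.
\end{lemma}
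\begin{proof}
Filter $\cP$ by setting $\deg u=0$ and $\deg u_i=i-1$ for $i\ge1$. The operator $D_x$ raises the degree by at most $1$, and it raises any positive degree by exactly $1$. The operator $D_t$ raises the degree by at most $3$, and the part of $D_t$ containing $p$ by at most $1$.

Define $\eta^0=k+\sum_{m\ge1}\eta^0_mk^{-m}$ by the Riccati equation
$$
D_x\eta^0+\tfrac12(\eta^0)^2+s=\tfrac12k^2.
$$
Then $\eta_m^0$ is a homogeneous polynomial of degree $m+1$ in $v,\,D_xv,\dots$. For $p=0$ one has $D_ts=D_x^3s+3sD_xs$, and $\eta^0$ satisfies \eqref{zeta} with $\zeta=\zeta^0=(k^2+s)\eta^0-D_xs$.

We claim that $\deg(\eta_m-\eta_m^0)\le m$. This is clear for $m=1$. Suppose it holds for the indices up to $m+1$, where $m\ge0$. Then $D_x(\zeta_m-\zeta_m^0)$ has degree $\le m+3$ by \eqref{zeta}, so $\deg(\zeta_m-\zeta_m^0)\le m+2$. Since $\zeta_m-3\eta_{m+2}$ is a differential polynomial in $V,\eta_1,\dots,\eta_{m+1}$, homogeneous of weight $m+3$, the claim follows for $m+2$.

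A term linear in its highest derivative $u_i$, $i\ge3$, can be integrated by parts without raising the degree. So for $j\ge3$ an element of degree $<2j-2$ is equivalent to one of order $<j$. In the same way, in degree $2j-2$ only the part of $\eta^0_{2j-3}$ quadratic in $v,\,D_xv,\dots$ can contribute a term of order $j$.

To find this part, write $\eta^0+v=k+w_1+w_2+\cdots$, where $w_i$ is a form of degree $i$ in $v,\,D_xv,\dots$. The Riccati equation gives
$$
(D_x+k)w_1=kv,\qquad (D_x+k)w_2=vw_1-\tfrac12w_1^2.
$$
Therefore
$$
w_2\equiv\frac{w_1^2}{2k}\equiv\sum_{i\ge0}\frac{(-1)^i(D_x^iv)^2}{2k^{2i+1}}.
$$
This proves \eqref{rho} for $j\ge3$. For $j=2$ take $\rho_2=\eta_1+D_xv=v^2/2+p/(3u_1^2)$.

We choose $\sigma_j$ so that $\omega_j-\eta_{2j-3}dx-\zeta_{2j-3}dt$ is the differential of an element of $\cP$. Then $\sigma_2=\zeta_1+D_tv\equiv\zeta_1$, because $D_tv=D_x(D_xF/u_1)$. Finally, \eqref{zeta} gives $\zeta_1\equiv3\eta_3+3\eta_1^2+V\eta_1=3\eta_3$.
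\end{proof}

The last assertion of the lemma shows that the form
\begin{equation}
\label{star}
\omega_\star=x\omega_2+3t\omega_3-\kappa\,dt
\end{equation}
is closed. A conserved density containing $x,\,t$ was found for the KN equation in \cite{anco}.

By Lemma \ref{ord1} with $\fl=\C$, the conservation laws of order $\le1$ are, up to exact forms, the forms $\alpha_f$ with $\deg f\le2$ and $2pf'=p'f$. Nonzero ones exist only if $p$ is a square. Let $\omega_i=\rho_idx+\sigma_idt$, $i\in I_1$, be a basis of the space of these $\alpha_f$, and put
$$
I=I_1\sqcup\{2,3,\dots\},\qquad J=\{2,3,\dots\}\sqcup\{\star\}.
$$
The functions $\gamma_i=\gamma(\rho_i)$, $i\in I$, are linearly independent. Indeed, $\gamma_j$ has order exactly $2j$ for $j\ge2$, while $\gamma(f/u_1)=2f'-2fu_2/u_1^2$.

\section{Products of conservation laws}
\label{prod}

This section is devoted to the following statement.

\begin{proposition}
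\label{key}
Let $U$ be a vector space and $q\in U[u]$. Let $a_{ij}\in U$, $i,j\in I\cup\{\star\}$, be a skew-symmetric matrix with finitely many nonzero entries such that $a_{ij}=0$ for $i,j\in I_1$. Suppose that a $1$-form $\beta$ with coefficients in $\cO_U$ satisfies
\begin{equation}
\label{exact}
d\beta+\frac12\sum_{i,j}a_{ij}\,\omega_i\wedge\omega_j+\frac{q}{u_1^2}\,dx\wedge dt=0.
\end{equation}
Then all $a_{ij}$ vanish, and $\beta=\sum_{i\in J}Z_i\omega_i+\beta_1+dh$, where the sum is finite, $Z_i\in U$, $h\in\cO_U$, and $\beta_1$ has order $\le1$.
\end{proposition}

Until the last step of the proof we assume that $a_{\star j}=0$ for all $j$. Introduce potentials $y_i$, $i\in I$, with $D_xy_i=\rho_i$ and $D_ty_i=\sigma_i$. Let $\tilde\cO_U$ consist of the finite sums $f=f_0+\sum_iy_if_i$ with $f_0,\,f_i\in\cO_U$. If $D_xf\in\cO_U$, then
\begin{equation}
\label{pot}
f_i=f_i(t),\qquad \gamma(D_xf)=\sum_if_i\gamma_i.
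\end{equation}
As the $\gamma_i$ are independent, $D_xf$ determines all the $f_i$. In particular, the kernel of $D_x$ is still $U[[t]]$.

Taking adjoints in \eqref{lin}, we get
$$
\gamma(D_tf)=(D_t+L^*)\gamma(f),\qquad
(D_t+L^*)\ell_{\rho_i}^*(y_j)=\ell_{\rho_i}^*(\sigma_j)-\ell_{\sigma_i}^*(\rho_j).
$$
Also $\gamma(fg)=\ell_f^*(g)+\ell_g^*(f)$. Let $b$ be the coefficient of $dx$ in $\beta$. Applying $\gamma$ to \eqref{exact}, we find that
\begin{equation}
\label{chi}
(D_t+L^*)\chi=\gamma(q/u_1^2),\qquad
\chi=\gamma(b)+\sum_{i,j}a_{ij}\ell_{\rho_j}^*(y_i).
\end{equation}
The coefficient of $y_i$ in $\chi$ equals $\sum_ja_{ij}\gamma_j$.

Next we linearize \eqref{chi} along $\psi$. On Laurent series in $k^{-1}$ the operator $D_x+\eta$ is invertible and commutes with $D_t+\zeta$. Put
$$
\delta f=\sum_j(\pd_jf)(D_x+\eta)^j(u_1)\quad(f\in\cO_U),\qquad
\delta y_i=(D_x+\eta)^{-1}\delta\rho_i,
$$
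and extend $\delta$ to $\tilde\cO_U$ by the Leibniz rule. By \eqref{lin} and \eqref{zeta},
$$
\delta\circ D_x=(D_x+\eta)\circ\delta,\qquad \delta\circ D_t=(D_t+\zeta)\circ\delta.
$$
For $f$ of order $n$ we have $\delta f=u_1(\pd_nf)k^n+O(k^{n-1})$. Consider the series
$$
Y=(D_x+\eta)^{-1}\delta\chi=\sum_mY_mk^m.
$$
Apply $(D_x+\eta)^{-1}\delta$ to \eqref{chi}. Since $L^*=-D_x^3-D_x\circ V$ and $\delta V=O(k^3)$, the result is
\begin{equation}
\label{LY}
\cL Y=O(k^3),\qquad
\cL=D_t-D_x^3-3\eta D_x^2-(3\eta^2+3D_x\eta+V)D_x.
\end{equation}

\begin{lemma}
\label{desc}
Let $Y\in\tilde\cO_U((k^{-1}))$ be any solution of \eqref{LY} whose coefficients $Y_m$, $m\ge2$, do not contain $y_2$. Then $Y_m$ is constant for $m\ge6$, and
$$
Y_5=c(t),\quad Y_4=c_1(t),\quad Y_3=\tfrac13x\dot c+c_2(t),\quad Y_2=\tfrac13x\dot c_1+c_3(t).
$$
\end{lemma}
\begin{proof}
We have $3\eta^2+3D_x\eta+V=3k^2-V+O(k^{-1})$. So for $m\ge2$ the coefficient of $k^{m+2}$ in \eqref{LY} reads
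\begin{equation}
\label{rec}
3D_xY_m=(D_t-D_x^3+VD_x)Y_{m+2}-3D_x^2Y_{m+1}+\cdots,
\end{equation}
where the omitted terms are linear in $D_xY_r$ and $D_x^2Y_r$ with $r\ge m+3$.

Suppose that the highest nonconstant coefficient is $Y_N$ with $N\ge6$. Then \eqref{rec} gives in turn
$$
Y_N=c(t),\quad Y_{N-1}=c_1(t),\quad Y_{N-2}=\tfrac13x\dot c+c_2(t),\quad Y_{N-3}=\tfrac13x\dot c_1+c_3(t),
$$
and then
$$
3D_xY_{N-4}=\tfrac13x\ddot c+\dot c_2+\tfrac13\dot cV\equiv-\dot c\rho_2.
$$
By \eqref{pot}, $Y_{N-4}$ contains $y_2$ with the nonzero coefficient $-\dot c/3$, contrary to the hypothesis. Thus $Y_m$ is constant for $m\ge6$. The same four steps with $N=5$ give the remaining formulas.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: the case when all $a_{ij}$ vanish.} Here $Y$ contains no potentials, and Lemma \ref{desc} applies. Subtracting an exact form from $\beta$, we make the order $n$ of $b$ minimal. Suppose that $n\ge2$. Then $c=(-1)^nu_1^2\pd_n^2b$ is nonzero, and $Y=ck^{2n-1}+\cdots$. By Lemma \ref{desc}, $c=c(t)$. Hence $b-c\rho_n$ is linear in $u_n$ and equivalent to a function of order $<n$.

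If $n\ge4$, then $c$ is constant by Lemma \ref{desc}.

If $n=2$, then $\beta-c\,\omega_2$ is, up to an exact form, of order $\le1$. Its curvature is $\dot c\rho_2-q/u_1^2$, so $\dot c=0$ by Lemma \ref{ord1}.

If $n=3$, then $\pd_x\beta$ is closed and corresponds to the series $\pd_xY=\frac13\dot ck^3+O(k^2)$. By the case $n=2$, $\dot c$ is constant.

In each case we lower $n$ by subtracting a constant multiple of $\omega_n$, together with a constant multiple of $\omega_\star$ when $n=3$. This proves the assertion about $\beta$.

\emph{Step 2: two families of solutions of \eqref{LY}.} Put $g_i=(D_x+\eta)^{-1}\delta\gamma_i$. These series are autonomous and satisfy \eqref{LY}. By Lemma \ref{desc}, their coefficients at $k^m$, $m\ge2$, are constant. By \eqref{rho},
\begin{equation}
\label{g}
g_j=k^{2j-1}+\cdots\quad(j\ge2),\qquad g_i=O(k)\quad(i\in I_1).
\end{equation}

By Step 1 and Lemma \ref{ord1}, each form $\eta_mdx+\zeta_mdt$ is a combination of the $\omega_i$, $i\in I$, and an exact form. The law $\omega_\star$ does not occur, because $\gamma(\eta_m)$ is independent of $x$. Therefore there is $\Phi\in\tilde\cO_\C((k^{-1}))$ with $D_x\Phi=\eta$ and $D_t\Phi=\zeta$.

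Put $M=\pd\Phi/\pd k$. This is the symbol of an operator of Orlov-Schulman type \cite{os}. Differentiating the formula for $\zeta$ in $k$, we get $\cL M=0$. The coefficient $\mu_i$ of $y_i$ in $M$ is a series with constant coefficients. By Lemma \ref{dens}, $y_j$ first occurs in $\Phi$ as $y_jk^{3-2j}$, so
\begin{equation}
\label{mu}
\mu_j=-(2j-3)k^{2-2j}+\cdots,\qquad j\ge2.
\end{equation}

\emph{Step 3: the entries $a_{ij}$ with $i,j\in I$.} Return to the series $Y$ obtained from \eqref{chi}. The coefficient of $y_i$ in it is $G_i=\sum_ja_{ij}g_j$. Let $G_2^+$ be the part of $G_2$ containing the powers $k^m$, $m\ge2$, and put $z=G_2^+/\mu_2$. The series $z$ has constant coefficients, so $Y-zM$ satisfies \eqref{LY}. Its coefficients at $k^m$, $m\ge2$, do not contain $y_2$. By Lemma \ref{desc} they contain no potentials at all, that is,
\begin{equation}
\label{Gz}
G_i=z\mu_i+O(k),\qquad i\in I.
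\end{equation}

Suppose that $z\ne0$, and let $r\ge2$ be the largest index with $a_{2r}\ne0$. Then $z=-a_{2r}k^{2r+1}+\cdots$. By \eqref{mu} and \eqref{Gz},
$$
G_r=(2r-3)a_{2r}k^3+O(k^2).
$$
Comparing this with \eqref{g}, we obtain $a_{r2}=(2r-3)a_{2r}$. But $a_{r2}=-a_{2r}\ne0$, a contradiction.

Thus $z=0$, and $G_i=O(k)$ for all $i$. By \eqref{g}, $a_{ij}=0$ whenever $j\ge2$. Skew-symmetry and the hypothesis on $I_1$ show that all $a_{ij}$ vanish.

\emph{Step 4: the entries $a_{\star j}$.} We now drop the assumption on these entries and put $\omega=\sum_{j\in I}a_{\star j}\omega_j$. Apply $\pd_x$ and $\pd_t$ to \eqref{exact}. Since $\pd_x\omega_\star=\omega_2$ and $\pd_t\omega_\star=3\omega_3$, the forms $\omega_2\wedge\omega$ and $\omega_3\wedge\omega$ are exact. By Step 3, the first fact gives $a_{\star j}=0$ for $j\ne2$, and the second gives $a_{\star2}=0$. So the assumption always holds, and Steps 3 and 1 finish the proof.
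\end{proof}

\section{The prolongation algebras of the KN equation}
\label{pa}

Let $P\in\fl[u]$ have degree $\le2$ and satisfy \eqref{rel}. Let $C_i\in\fl$, $i\in J$, be almost all zero and commute with each other and with $P$. Then
\begin{equation}
\label{std}
\alpha=\alpha_P+\sum_{i\in J}C_i\omega_i
\end{equation}
is a ZCR, which we call \emph{standard}. The term $C_j\omega_j$ has order $j$, and $C_\star\omega_\star$ has order $3$.

\begin{theorem}
\label{main}
Every ZCR of equation \eqref{kn} of order $\le n$, where $n\ge1$, is gauge equivalent to exactly one standard ZCR, and the latter has order $\le n$. The same holds for germs of coverings and analytic gauge transformations. Consequently
$$
\mathbb{F}^1\cong R_p,\qquad \mathbb{F}^2\cong R_p\oplus\C,\qquad
\mathbb{F}^n\cong R_p\oplus\C^n\quad(n\ge3).
$$
\end{theorem}
\begin{proof}
We prove existence by induction on $n$, for all $\fl$ at once. The case $n=1$ is Lemma \ref{ord1}. Let $n\ge2$. We may assume that $\alpha$ is normal and that its coefficients generate $\fl$. Let $\fz$ be the center of $\fl$.

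By Lemma \ref{center} and the induction hypothesis, $\alpha$ is equivalent modulo $\fz$ to a standard ZCR. Lifting the gauge transformation and the elements $P_j,\,C_i$ to $\fl$, we may write
$$
\alpha=\alpha_P+\sum_{i\in J}C_i\omega_i+\beta.
$$
Here the coefficients of $\beta$, the elements $[C_i,C_j]$, and the coefficients of the polynomials $f_i=[C_i,P]$ and $q=u_1^2K(\alpha_P)$ all lie in $\fz$.

It follows that $C_i$ commutes with $[P,P']$ and with $[P,[P,P']]$. Hence $[C_i,\alpha_P]=\alpha_{f_i}$, and applying $\ad C_i$ to \eqref{KP} gives $2pf_i'=p'f_i$. So $\alpha_{f_i}$ is a $\fz$-valued combination of the $\omega_j$, $j\in I_1$. The equation $K(\alpha)=0$ becomes
$$
d\beta+\frac12\sum_{i,j\in J}[C_i,C_j]\,\omega_i\wedge\omega_j+\sum_{i\in J}\omega_i\wedge\alpha_{f_i}+\frac q{u_1^2}\,dx\wedge dt=0.
$$
This has the form \eqref{exact}. By Proposition \ref{key}, $[C_i,C_j]=0$, $f_i=0$, and $\beta=\sum Z_i\omega_i+\beta_1+dh$.

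We absorb $Z_i$ into $C_i$ and remove $dh$ by a central gauge transformation. The form $\alpha_P+\beta_1$ is then a ZCR of order $\le1$ with values in the centralizer of the $C_i$. Lemma \ref{ord1}, applied in this centralizer, makes $\alpha$ standard.

A standard ZCR of order exactly $m\ge2$ has $\pd_m^2A\ne0$. By \eqref{obs} it is not equivalent to a ZCR of smaller order. This gives the bound on the order.

To prove uniqueness, let $g$ take one standard ZCR to another, with data $\tilde P,\,\tilde C_i$. Let $m$ be the larger of their orders. If $m\ge2$ and $m\ne3$, then \eqref{obs} gives $gC_mg^{-1}=\tilde C_m$. If $m=3$, it gives $g(C_3+3tC_\star)g^{-1}=\tilde C_3+3t\tilde C_\star$. Applying $\nabla_t$, we get separate equalities for $C_\star$ and $C_3$.

As $g=1$ at $o$, the elements in question coincide and are fixed by $g$. So we can delete the corresponding terms from both ZCRs and lower $m$. For $m\le1$ we have $g=g(x,t,u)$, and comparison of the powers of $u_1$ gives $g=g(t)$ and $\tilde P=gPg^{-1}$. Setting $t=0$, we get $\tilde P=P$.

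For a covering, the elements $P_j,\,C_i$ are finitely many germs of vector fields, so \eqref{std} is again a covering. By Lemma \ref{nf}, both coverings are analytically equivalent to normal ones. These have the same Taylor series and therefore coincide.

Finally, the data of a standard ZCR of order $\le n$ are the same thing as a homomorphism to $\fl$ from the algebra in the statement. Its commutative summand is spanned by $C_2$ for $n=2$, and by $C_2,\dots,C_n,\,C_\star$ for $n\ge3$.
\end{proof}

We turn to the original setting of Wahlquist and Estabrook. Adjoin to the data in \eqref{std} two elements $A_0,\,B_0$ such that
\begin{equation}
\label{heis}
[A_0,C_2]=C_\star,\qquad [B_0,C_3]=3C_\star,
\end{equation}
while all other commutators of $A_0,\,B_0$ with the data and with each other vanish. Consider the autonomous form
\begin{equation}
\label{astd}
\alpha_P+A_0\,dx+(B_0-\kappa C_\star)\,dt+\sum_{j\ge2}C_j\omega_j.
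\end{equation}
By \eqref{star} and \eqref{heis}, the gauge transformation $\exp(xA_0+tB_0)$ takes \eqref{astd} to \eqref{std}. In particular, \eqref{astd} is a ZCR.

\begin{theorem}
\label{main2}
Every autonomous ZCR or germ of a covering of order $\le n$, where $n\ge1$, is taken by an autonomous gauge transformation to exactly one of the forms \eqref{astd}, and this form has order $\le n$. Consequently
$$
\mathbb{W}^1\cong R_p\oplus\C^2,\qquad \mathbb{W}^2\cong R_p\oplus\C^3,\qquad
\mathbb{W}^n\cong R_p\oplus\mathfrak{h}_5\oplus\C^{n-3}\quad(n\ge3),
$$
where $\mathfrak{h}_5=\langle A_0,B_0,C_2,C_3,C_\star\rangle$.
\end{theorem}
\begin{proof}
Let $g$ take the given ZCR to its standard form \eqref{std}. By Theorem \ref{main} and Lemma \ref{nf}, $g$ is unique. Put $A_0=(\pd_xg)g^{-1}$ and $B_0=(\pd_tg)g^{-1}$. As the given ZCR is autonomous, the operators $\pd_x-A_0$ and $\pd_t-B_0$ commute with each other and with the operators $D_x+A$, $D_t+B$ of \eqref{std}. Hence $X=A_0$ and $X=B_0$ satisfy
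\begin{equation}
\label{X}
\nabla_xX=\sum_{j\ge2}\rho_jE_j,\qquad \nabla_tX=\sum_{j\ge2}\sigma_jE_j.
\end{equation}
Here all $E_j$ vanish except $E_2=-C_\star$ for $X=A_0$ and $E_3=-3C_\star$ for $X=B_0$.

We show that $X$ is constant. Write $A=P/u_1+\sum\rho_j\bar C_j$, where $\bar C_2=C_2+xC_\star$, $\bar C_3=C_3+3tC_\star$, and $\bar C_j=C_j$ for $j\ge4$. Let $\rho_m$ be the highest density in the first equation \eqref{X}. Then $X$ has order $<m$, and applying $\pd_m^2$ gives $[\bar C_m,X]=E_m$. So the terms with $\rho_m$ cancel.

Repeating this, we reach $D_xX+[P,X]/u_1=0$, whence $X=X(t)$ and $[P,X]=0$. The equality $[\bar C_2,X]=E_2$ now yields $[C_\star,X]=0$, so $[C_j,X]=E_j$ for all $j\ge2$. The second equation \eqref{X} reduces to $\dot X=0$.

Thus $A_0,\,B_0$ are commuting constants with the required commutators. Therefore $g=\exp(xA_0+tB_0)\,g_0$, where $g_0=g|_{x=t=0}$ is autonomous and takes the given ZCR to \eqref{astd}. The forms \eqref{astd} and \eqref{std} have the same order. Multiplying $g$ on the right by an autonomous transformation does not change $A_0,\,B_0$, which proves uniqueness.
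\end{proof}

Together with Theorem \ref{Rp}, these two theorems make all the algebras in \eqref{answer} explicit.

\begin{remark}
The summand $\mathfrak{h}_5$ requires the density $\rho_3$ in the $x$-part, and hence $u_5$ in the $t$-part. This is why it is invisible in \cite{im}. For the KdV equation a finite-dimensional nilpotent summand appears already in the classical prolongation algebra \cite{eck}.
\end{remark}

\section{Coverings of Miura type}
\label{miura}

Say that a covering of rank $m\ge1$ is \emph{of Miura type} if an open subset of $\E\times W$, with the distribution spanned by $\tilde D_x=D_x+A$ and $\tilde D_t=D_t+B$, is isomorphic to an open subset of the infinite prolongation of a scalar evolution equation
$$
\bar u_t=\bar F(\bar x,t,\bar u,\bar u_1,\bar u_2,\dots),\qquad \bar u_k=\pd^k\bar u/\pd\bar x^k,
$$
by a mapping that preserves $t$. This corresponds to a differential substitution into \eqref{kn} in which both $x$ and $u$ are functions of $\bar x,\,t,\,\bar u,\,\bar u_1,\dots$.

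Such substitutions were constructed in \cite{bo} by means of genus two curves, so the new content of the next theorem is that the list is complete. The argument with flags in its proof goes back to Cartan \cite{cartan}.

\begin{theorem}
\label{mt}
A covering of equation \eqref{kn} is of Miura type if and only if it has rank $1$ and, near some point and in a suitable coordinate $w$, is equivalent to $\alpha_P$ with $P=H(u,w)\pd_w$. Here $H\ne0$ is a polynomial of degree $\le2$ in each variable such that
\begin{equation}
\label{disc}
H_w^2-2HH_{ww}=\tfrac23\,p(u).
\end{equation}
\end{theorem}
\begin{proof}
Let the covering be of Miura type. By Theorem \ref{main} we may assume that it is standard. Let $n\ge1$ be minimal such that its order is $\le n$. We work near a generic point of a generic level set of $t$, over the field of meromorphic germs. There $\tilde D_x$ is proportional to $D_{\bar x}$.

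Let $\Theta_r$ be the span of the forms $d\bar u_k-\bar u_{k+1}d\bar x$, $k<r$, where $d$ is now the de Rham differential. For $r\ge n$ let $\Xi_r$ be the span of the forms $dw^j-A^jdx$ and $du_k-u_{k+1}dx$, $k<r$. Both sequences exhaust the annihilator of $\tilde D_x$. In both, each term together with its Lie derivative along $\tilde D_x$ spans the next term, and the dimension grows by one.

Take the least $r$ with $\Xi_n\subset\Theta_r$. The Lie derivative maps $\Theta_i\setminus\Theta_{i-1}$ into $\Theta_{i+1}\setminus\Theta_i$. Hence $\Xi_{n+i+1}\cap\Theta_{r+i}=\Xi_{n+i}$ for all $i\ge0$, and so $\Xi_n=\Theta_r$ with $r=m+n\ge2$. Therefore the distribution spanned by
$$
X_1=\pd_n,\qquad X_2=\pd_x+\sum_{k<n}u_{k+1}\pd_k+A
$$
has, like the contact distribution on $r$-jets, a derived flag beginning with the ranks $2,\,3,\,4$.

Put $X_3=[X_1,X_2]=\pd_{n-1}+\pd_nA$. Then $[X_1,X_3]=\pd_n^2A$. For $n\ge2$ this field is nonzero, and $[X_2,X_3]+\pd_{n-2}$ is tangent to $W$. The third rank would then be $5$. Thus $n=1$, and
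$$
[X_1,X_3]=2P/u_1^3,\qquad [X_2,X_3]=-2P'/u_1.
$$
So $P$ and $P'$ span a line at a generic point, and therefore $P_0,\,P_1,\,P_2$ span a line field on $W$. If $m\ge2$, a nonconstant first integral of this line field is annihilated by $\tilde D_x$. This is impossible, since $D_{\bar x}$ annihilates only functions of $t$. Hence $m=1$ and $P=H\pd_w$ with $H\neq0$.

Let $\Delta=H_w^2-2HH_{ww}$. One has $[P,[P,P']]=(\Delta H'-\frac12\Delta'H)\pd_w$, so \eqref{rel} means that $\Delta-\frac23p=c(w)H^2$ for some function $c$. A change of coordinate $w=f(\tilde w)$ replaces $c$ by $c(f)f_{\tilde w}^2+2\{f,\tilde w\}$, where $\{f,\tilde w\}$ is the Schwarzian derivative. So we can achieve $c=0$, which is \eqref{disc}. Differentiating \eqref{disc} in $w$ gives $H_{www}=0$.

Conversely, for such $H$ the above distribution on the space of $x,\,u,\,u_1,\,w$ has ranks $2,\,3,\,4$ wherever $H\ne0$. By Engel's theorem \cite{eds}, it is the contact distribution in some coordinates $\bar x,\,\bar u,\,\bar u_1,\,\bar u_2$.

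Put $D_{\bar x}=(\tilde D_x\bar x)^{-1}\tilde D_x$ and $\bar u_{k+1}=D_{\bar x}\bar u_k$. Then $\bar u_3$ is a nonconstant linear-fractional function of $u_2$, and $\bar u_{k+1}$ is a nonconstant affine function of $u_k$ for $k\ge3$. So $\bar x,\,t,\,\bar u_k$ are coordinates near a generic point. The field $\tilde D_t-(\tilde D_t\bar x)D_{\bar x}$ commutes with $D_{\bar x}$ and annihilates $\bar x$, and hence defines an evolution equation for $\bar u$.
\end{proof}

The $x$-part of the covering in Theorem \ref{mt} is $u_xw_x=H(u,w)$. With condition \eqref{disc}, this is exactly the B\"acklund transformation of \cite{adler}. In particular, no covering of rank $\ge2$ is of Miura type, so the scalar evolution equations obtained in this way admit no further modification of the same kind.

\begin{thebibliography}{99}

\bibitem{adler}
V.~E.~Adler. B\"acklund transformation for the Krichever-Novikov equation.
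\emph{Internat. Math. Res. Notices} \textbf{1998}, no.~1, 1--4.

\bibitem{anco}
S.~C.~Anco, E.~D.~Avdonina, A.~Gainetdinova, L.~R.~Galiakberova, N.~H.~Ibragimov, and T.~Wolf.
Symmetries and conservation laws of the generalized Krichever-Novikov equation. arXiv:1407.1258.

\bibitem{bo}
M.~Babela and A.~Odesskii. A family of integrable evolution equations of third order. arXiv:1608.03262.

\bibitem{eds}
R.~L.~Bryant, S.~S.~Chern, R.~B.~Gardner, H.~L.~Goldschmidt, and P.~A.~Griffiths.
\emph{Exterior Differential Systems}. Springer, New York, 1991.

\bibitem{cartan}
\'E.~Cartan. Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes.
\emph{Bull. Soc. Math. France} \textbf{42} (1914), 12--48.

\bibitem{ds}
D.~K.~Demskoi and V.~V.~Sokolov. On recursion operators for elliptic models.
\emph{Nonlinearity} \textbf{21} (2008), 1253--1264; arXiv:nlin/0607071.

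\bibitem{gl}
H.~Garland and J.~Lepowsky. Lie algebra homology and the Macdonald-Kac formulas.
\emph{Invent. Math.} \textbf{34} (1976), 37--76.

\bibitem{gs}
I.~Z.~Golubchik and V.~V.~Sokolov. Multicomponent generalization of the hierarchy of the Landau-Lifshitz equation.
\emph{Theoret. and Math. Phys.} \textbf{124} (2000), 909--917.

\bibitem{cfa}
S.~Igonin. Coverings and fundamental algebras for partial differential equations.
\emph{J. Geom. Phys.} \textbf{56} (2006), 939--998; arXiv:nlin/0301042.

\bibitem{im19}
S.~Igonin and G.~Manno. Lie algebras responsible for zero-curvature representations of scalar evolution equations.
\emph{J. Geom. Phys.} \textbf{138} (2019), 297--316; arXiv:1303.3575.

\bibitem{im18}
S.~Igonin and G.~Manno. On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution PDEs. arXiv:1804.04652.

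\bibitem{im20}
S.~Igonin and G.~Manno. On Lie algebras responsible for integrability of $(1+1)$-dimensional scalar evolution PDEs. arXiv:1810.09280.

\bibitem{im}
S.~Igonin and R.~Martini. Prolongation structure of the Krichever-Novikov equation.
\emph{J. Phys. A: Math. Gen.} \textbf{35} (2002), 9801--9810; arXiv:nlin/0208006.

\bibitem{nonl}
I.~S.~Krasilshchik and A.~M.~Vinogradov. Nonlocal trends in the geometry of differential equations.
\emph{Acta Appl. Math.} \textbf{15} (1989), 161--209.

\bibitem{krich}
I.~M.~Krichever and S.~P.~Novikov. Holomorphic bundles over algebraic curves, and nonlinear equations.
\emph{Russian Math. Surveys} \textbf{35} (1980), 53--80.

\bibitem{ms}
A.~G.~Meshkov and V.~V.~Sokolov. Integrable evolution equations with constant separant. arXiv:1302.6010.

\bibitem{os}
A.~Yu.~Orlov and E.~I.~Schulman. Additional symmetries for integrable equations and conformal algebra representation.
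\emph{Lett. Math. Phys.} \textbf{12} (1986), 171--179.

\bibitem{ll}
G.~H.~M.~Roelofs and R.~Martini. Prolongation structure of the Landau-Lifshitz equation.
\emph{J. Math. Phys.} \textbf{34} (1993), 2394--2399.

\bibitem{skr}
T.~V.~Skrypnyk. Quasigraded Lie algebras, Kostant-Adler scheme, and integrable hierarchies.
\emph{Theoret. and Math. Phys.} \textbf{142} (2005), 275--288.

\bibitem{sok}
V.~V.~Sokolov. Hamiltonian property of the Krichever-Novikov equation.
\emph{Soviet Math. Dokl.} \textbf{30} (1984), 44--47.

\bibitem{eck}
H.~N.~van Eck. The explicit form of the Lie algebra of Wahlquist and Estabrook. A presentation problem.
\emph{Nederl. Akad. Wetensch. Indag. Math.} \textbf{45} (1983), 149--164.

\bibitem{prol}
H.~D.~Wahlquist and F.~B.~Estabrook. Prolongation structures of nonlinear evolution equations.
\emph{J. Math. Phys.} \textbf{16} (1975), 1--7.

\end{thebibliography}
\end{document}
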